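\documentclass[preprintnumbers,amsmath,amssymb,twocolumn]{revtex4}

\usepackage{bm}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Optimal Controlled Teleportation via Tripartite Pure States of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the maximal probability, over all local operations and classical communication, of faithful controlled teleportation of a qubit via a tripartite pure state. For three qubits this probability is known to equal the smaller of two bipartite upper bounds. We determine exactly the local dimensions in which this formula holds for every state: it is necessary and sufficient that two of the three parties hold qubits. In all dimensions, we show that more than $55\%$ of the bound is attainable, and that the ratio tends to one for weakly entangled channels. Furthermore, teleportation with unit probability and unit fidelity is possible whenever the reduced states of the sender and the receiver have no eigenvalue above $1/8$.
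\end{abstract}

\maketitle

Quantum teleportation is one of the basic tools of quantum information theory. Bennett \emph{et al.} \cite{BBCJPW} found that one Einstein-Podolsky-Rosen (EPR) pair and two classical bits suffice to transfer an unknown qubit from Alice to a distant Bob, and the effect was observed a few years later \cite{BPMEWZ}. If the shared pure state is only partially entangled, the transfer can still be faithful, but it may succeed with a probability less than one \cite{LP,Vidal}.

In controlled teleportation \cite{KB,HBB} the quantum channel is a tripartite state, and the cooperation of a third party, Charlie, is part of the protocol. The first schemes used the Greenberger-Horne-Zeilinger state. Gao, Yan, and Li \cite{GYL} treated a general pure state of three qubits. They characterized the states that allow perfect controlled teleportation, that is, with unit probability and unit fidelity. They also maximized the success probability over Charlie's projective measurements, by a case analysis involving the roots of a polynomial of degree six.

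This probability is an instance of entanglement of assistance \cite{DFMSTU}, or localizable entanglement (LE) \cite{VPC}, and it has a simple upper bound. Let $\rho_A$ and $\rho_B$ be the reduced states of Alice and Bob, let $\|\cdot\|$ denote the largest eigenvalue, and put
\begin{equation}\label{g}
\Lambda=\max\{\|\rho_A\|,\|\rho_B\|\},\quad g=\min\{1,2(1-\Lambda)\}.
\end{equation}
The success probability cannot exceed $g$, even if Charlie joins Alice or Bob, whichever is the less useful. Gour, Meyer, and Sanders \cite{GMS} showed that $g$ is reached for a certain class of $2\times2\times n$ states. Pollock, Wang, and Chitambar \cite{PWC} proved that it is reached for all three-qubit states, which gives the problem of Ref.~\cite{GYL} a closed solution. In larger dimensions there is a new difficulty, since it can be better for Alice to measure before Charlie does \cite{GS}. The general results known to us concern many copies of the state. Smolin, Verstraete, and Winter \cite{SVW} found the asymptotic yield of EPR pairs, and Vrana \cite{Vrana} found the error exponents and the rate of deterministic conversion.

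In this paper, we consider a single copy of an arbitrary pure state $\ket{\Psi}_{ABC}$ with finite local dimensions $d_A,d_B,d_C\geq2$. We denote by $p_{\max}$ the supremum of the success probability over all local operations and classical communication (LOCC). We prove that
\begin{equation}\label{exact}
p_{\max}=g
\end{equation}
holds for every state of given dimensions if and only if at least two of $d_A,d_B,d_C$ are equal to $2$. We also show that, in all dimensions, teleportation is perfect when $\Lambda\leq1/8$. Moreover, every tripartite pure state satisfies
\begin{equation}\label{lower}
p_{\max}\geq1-\sqrt{(2\ell-1)^2+(1-\ell)^2},
\end{equation}
where $\ell=\max\{\Lambda,3/5\}$, and consequently
\begin{equation}\label{ratio}
\Big(1-\frac{1}{\sqrt5}\Big)g\leq p_{\max}\leq g.
\end{equation}
Thus one eigenvalue determines the optimal probability up to a factor that does not depend on the dimensions.

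Suppose that a protocol teleports every input qubit faithfully when it reports success. By linearity it then acts as $p$ times the identity channel, so applying it to half of a locally prepared EPR pair gives Alice and Bob an EPR pair with probability $p$. Conversely, an EPR pair allows teleportation. Hence $p_{\max}$ is the maximal probability of obtaining an EPR pair between Alice and Bob, and these two parties play symmetric roles.

We use two known facts. First, a bipartite pure state with largest squared Schmidt coefficient $\lambda$ can be converted to an EPR pair with optimal probability $\min\{1,2(1-\lambda)\}$ \cite{LP,Vidal}. Applied to the partitions $A|BC$ and $B|AC$, this gives $p_{\max}\leq g$. Second, for every decomposition $\rho_{BC}=\sum_j\omega_j$ into positive operators, Alice has a measurement whose outcome $j$ occurs with probability $\tr\,\omega_j$ and leaves a pure tripartite state with $BC$ marginal $\omega_j/\tr\,\omega_j$ \cite{HJW}. Her own marginal has the same nonzero eigenvalues, so she is left with a qubit when $\omega_j$ has rank at most two. The same holds for the other parties. Below, $[v]$ stands for $\ket{v}\langle v|$, where $v$ need not be normalized, $v_B$ is the marginal of $[v]$ on $B$, and $|v|$ is the length of $v$.

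We begin with $d_A=d_B=2$ and arbitrary $d_C$. We claim that every positive two-qubit operator $\omega$ of rank $r$ has a decomposition
\begin{equation}\label{dec}
\omega=\sum_{j=1}^r[\phi_j],\quad
\sum_{j=1}^r\|\phi_{jA}\|=\max\{\|\omega_A\|,\|\omega_B\|\}.
\end{equation}
Write $\omega_A=\frac12(\tr\,\omega+\bm a\cdot\bm\sigma)$ and $\omega_B=\frac12(\tr\,\omega+\bm b\cdot\bm\sigma)$, and define $\bm a_j,\bm b_j$ in the same way for $[\phi_j]$. The Schmidt decomposition gives $|\bm a_j|=|\bm b_j|$, and the second equality in (\ref{dec}) reads $\sum_j|\bm a_j|=\max\{|\bm a|,|\bm b|\}$. The case $r\leq1$ is trivial.

The case $r=2$ is the theorem of Ref.~\cite{PWC}, and we recall its argument. Suppose that $|\bm a|>|\bm b|$, and take the $z$ axis along $\bm a$. For any decomposition $\omega=[\phi_1]+[\phi_2]$, the $2\times2$ matrices $\langle\phi_k|\sigma_x\otimes I|\phi_l\rangle$ and $\langle\phi_k|\sigma_y\otimes I|\phi_l\rangle$ are Hermitian and traceless, so they correspond to two vectors in $\mathbb R^3$. Both have zero diagonal in the eigenbasis of a Pauli matrix along a direction orthogonal to these vectors. After the corresponding unitary mixing of $\phi_1$ and $\phi_2$, both $\bm a_1$ and $\bm a_2$ lie on the $z$ axis. If they were antiparallel, we would have $|\bm a|=\big||\bm b_1|-|\bm b_2|\big|\leq|\bm b|$. Hence $|\bm a_1|+|\bm a_2|=|\bm a|$. The case $|\bm b|>|\bm a|$ is symmetric. The case of equality follows by taking limits, because the pairs $(\phi_1,\phi_2)$ with $|\bm a|\neq|\bm b|$ are dense and the group $U(2)$ is compact.

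Now let $r\geq3$. The vectors $s\ket{00}+t\ket{01}-t^*\ket{10}+s^*\ket{11}$ form a real four-dimensional subspace of $\mathbb C^4$, and they have $\bm a=\bm b=0$. The support of $\omega$ has real dimension at least six, so it contains a nonzero vector $\phi$ of this form. Subtracting the largest multiple of $[\phi]$ that keeps the operator positive lowers the rank by one and changes neither $\bm a$ nor $\bm b$. Induction on $r$ proves (\ref{dec}).

For $\omega=\rho_{AB}$, the decomposition (\ref{dec}) has exactly $r$ terms, so Charlie can realize it by measuring in an orthonormal basis. The success probability is
\begin{equation}\label{22n}
\sum_j2\big(|\phi_j|^2-\|\phi_{jA}\|\big)=2(1-\Lambda)=g.
\end{equation}
Thus Eq.~(\ref{exact}) holds for all $2\times2\times n$ states.

Next we let Bob and Charlie hold qubits, with $d_A$ arbitrary. Here $\Lambda\geq1/2$, and the optimal protocol starts with Alice. We need the following observation, which is valid for any $d_C$.

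(E) \emph{If Bob holds a qubit and $\|\rho_A\|\leq m$, then Alice has a measurement such that, for every outcome, $\rho_B$ is unchanged, $\|\rho_A\|\leq m$, and either $\|\rho_A\|=m$ or she is left with a qubit.}

This is a rank reduction of the kind familiar from semidefinite programming \cite{Pataki}. The operators $\omega$ on $BC$ with $0\leq\omega\leq mI$ and $\omega_B=\rho_B$ form a compact convex set containing $\rho_{BC}$. Alice can decompose $\rho_{BC}$ into finitely many of its extreme points. Suppose that an extreme point has $\|\omega\|<m$ and rank at least three. The Hermitian operators on its support form a space of real dimension at least nine, while $h_B=0$ amounts to four conditions. So there is a nonzero $h$ with $\omega\pm h$ in the set, which is a contradiction.

By (E) with $m=\Lambda$ and by Eq.~(\ref{22n}), it remains to treat the states with $\|\rho_A\|=\Lambda\geq\|\rho_B\|$. Let $x$ be a unit eigenvector of $\rho_{BC}$ with eigenvalue $\Lambda$, and write
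\begin{equation}
\rho_{BC}=\Lambda([x]+\tau),\quad \tau\geq0,\quad \tau x=0.
\end{equation}
With $R=I-x_B$ we have $\tau_B\leq R$ and $\tr R=1$. We shall find vectors $w_j$ and numbers $s_j\geq0$ such that
\begin{equation}\label{ws}
\tau=\sum_j[w_j],\quad w_{jB}\leq s_jR,\quad \sum_js_j\leq1.
\end{equation}

Take the Schmidt form $x=\alpha\ket{00}+\beta\ket{11}$, so that $R=\mathrm{diag}(\beta^2,\alpha^2)$. If $\alpha\beta=0$, then $R$ is a projector of rank one, and any decomposition of $\tau$ satisfies (\ref{ws}) with $s_j=|w_j|^2$. If $\alpha\beta\neq0$, put
\begin{equation}
T=(R^{-1/2}\otimes I)\,\tau\,(R^{-1/2}\otimes I).
\end{equation}
Then $T_B\leq I$, and $T$ annihilates $(R^{1/2}\otimes I)x=\alpha\beta(\ket{00}+\ket{11})$. Therefore every vector in the support of $T$ has a traceless coefficient matrix $W$. A traceless $2\times2$ matrix obeys $WW^\dagger+W^\dagger W=\tr(W^\dagger W)I$. Summing over a decomposition of $T$, we obtain
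\begin{equation}
T_B+(T_C)^{\mathsf T}=(\tr\,T)I.
\end{equation}
Hence $T_B$ and $T_C$ have the same two eigenvalues, and both have norm at most one. By (\ref{dec}), $T=\sum_j[\phi_j]$ with $\sum_j\|\phi_{jB}\|\leq1$. The choice $w_j=(R^{1/2}\otimes I)\phi_j$ and $s_j=\|\phi_{jB}\|$ gives (\ref{ws}).

Alice now performs the measurement corresponding to the operators $\omega_j=\Lambda(s_j[x]+[w_j])$ and the remainder $\Lambda(1-\sum_js_j)[x]$, which counts as failure. Outcome $j$ leaves her with a qubit. Since $w_j\perp x$ and $|w_j|^2\leq s_j\tr R=s_j$, we have $\|\omega_j\|=\Lambda s_j$. Bob's marginal is at most $\Lambda s_j(x_B+R)=\Lambda s_jI$. By Eq.~(\ref{22n}), this outcome contributes $2\Lambda|w_j|^2$ to the success probability, and the total is $2\Lambda\,\tr\,\tau=2(1-\Lambda)$.

The case $d_A=d_C=2$ follows by symmetry. Therefore \emph{Eq.~(\ref{exact}) holds whenever two of the three parties hold qubits}. In particular, such a state allows perfect controlled teleportation if and only if $\Lambda=1/2$.

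Alice's initial measurement cannot be omitted. For $L\geq1$, consider the $3\times2\times2$ state
\begin{equation}\label{322}
\frac{L\ket{000}+\ket{011}+\ket{101}+\ket{211}}{\sqrt{L^2+3}},
\end{equation}
where the order of the parties is $A,B,C$. Suppose that Charlie only makes one measurement at the start. We may refine it to rank one. An outcome $c_0\langle0|+c_1\langle1|$ leaves Bob with the unnormalized state $([v]+|c_1|^2I)/(L^2+3)$, where $v=Lc_0\ket0+c_1\ket1$. The numbers $|c_1|^2$ sum to one over the outcomes, so the best success probability is $2/(L^2+3)$. On the other hand, $\Lambda=\|\rho_A\|=(L^2+2+\sqrt{L^4+4})/(2L^2+6)$, and so
\begin{equation}
p_{\max}=\frac{L^2+4-\sqrt{L^4+4}}{L^2+3}.
\end{equation}
This is strictly larger, by a factor that tends to $2$ as $L\to\infty$.

We now show that Eq.~(\ref{exact}) fails in all the remaining dimensions. Up to an exchange of Alice and Bob, each of them contains $2\times3\times3$ or $3\times3\times2$. In these two spaces we take, respectively,
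\begin{eqnarray}
\ket{\Psi_1}&=&\tfrac12(\ket{000}+\ket{101}+\ket{012}+\ket{122}),\\
\ket{\Psi_2}&=&\tfrac12(\ket{000}+\ket{101}+\ket{011}+\ket{221}).
\end{eqnarray}
Both states have $\Lambda=1/2$ and $g=1$.

Consider any LOCC protocol that yields the EPR pair with probability $p$. We refine it by measuring all discarded systems. Each successful branch is then a product operator that maps $\ket{ijk}$ to $c_k\,a_i\otimes b_j$, with $a_i,b_j\in\mathbb C^2$ and $c_k\in\mathbb C$. We identify this vector with the matrix $X_{ijk}=c_ka_ib_j^{\mathsf T}$. Success means that the four matrices belonging to the terms of the state add up to $sI$, where we may take $s\geq0$. Writing $\sum$ for the sum over successful branches, we have $\sum s^2=2p$. Also, if $Y$ is the image of a fixed vector $y$, completeness of the protocol gives
\begin{equation}\label{complete}
\sum\|Y\|_2^2\leq|y|^2,
\end{equation}
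where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

On $2\times2$ matrices, $\Delta(Y,Z)=\det(Y+Z)-\det Y-\det Z$ is a symmetric bilinear form with $|\Delta(Y,Z)|\leq\|Y\|_2\|Z\|_2$, and
\begin{equation}
\Delta(X_{ijk},X_{i'j'k'})=c_kc_{k'}\det(a_i,a_{i'})\det(b_j,b_{j'}).
\end{equation}
The determinant of a sum of rank-one matrices is the sum of $\Delta$ over all pairs of terms. For $\Psi_1$ and $\Psi_2$, respectively, this gives
\begin{eqnarray}
s^2&=&\Delta(X_{002},X_{120}-X_{111})+\det M_1,\label{det1}\\
s^2&=&\Delta(X_{001},X_{220}-X_{111})\nonumber\\
&&{}+\det M_2+\det M_3.\label{det2}
\end{eqnarray}
Here $M_1=X_{012}+X_{122}$, $M_2=X_{011}+X_{221}$, and $M_3=X_{101}+X_{221}$. By (\ref{complete}) and the Cauchy-Schwarz inequality, the terms $\Delta$ sum to at most $\sqrt2$ in absolute value.

For each of the three matrices $M$, the difference $sI-M$ is a sum of two terms that share the factor $a_0$ or the factor $b_0$, so it is singular. Thus $M$ has eigenvalues $s$ and $\mu$, say, with $s^2+|\mu|^2\leq\|M\|_2^2$. Then (\ref{complete}) gives $\sum|\mu|^2\leq2-2p$, and hence $\sum|\det M|=\sum s|\mu|\leq2\sqrt{p(1-p)}$. Summing (\ref{det1}) and (\ref{det2}) over the branches, we find for $\Psi_\nu$, $\nu=1,2$, that
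\begin{equation}
p\leq\frac1{\sqrt2}+\nu\sqrt{p(1-p)}.
\end{equation}
The right side decreases for $p\geq1/2$, and substitution shows that
\begin{equation}\label{gap}
p_{\max}(\Psi_1)<0.942,\quad p_{\max}(\Psi_2)<0.981.
\end{equation}
The argument uses only the product form of the branches, so it covers all separable operations and any number of rounds.

Thus \emph{Eq.~(\ref{exact}) holds for all states of given local dimensions if and only if at least two of these dimensions equal $2$}.

Next we look for perfect channels in arbitrary dimensions. The condition $\Lambda\leq1/2$ is necessary, but by (\ref{gap}) it is not sufficient. We show that a smaller constant suffices, and that Charlie may then measure first.

For a unit vector $z$ of Charlie, let $K_z$ be the coefficient matrix of the bipartite vector $\langle z|\Psi\rangle$. Put $\kappa=\tr\rho_A^2+\tr\rho_B^2$, and call $z$ good if
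\begin{equation}\label{good}
\tr(K_zK_z^\dagger)^2\leq\kappa\,(\tr K_zK_z^\dagger)^2.
\end{equation}
For any orthonormal basis $\{\ket k\}$ of Charlie, we have $\sum_kK_kK_k^\dagger=\rho_A$ and $\sum_kK_k^\dagger K_k=\rho_B^{\mathsf T}$. Let $K=\sum_k\epsilon_kK_k$, where the $\epsilon_k$ are independent uniformly distributed phases. Averaging over the phases gives
\begin{equation}
\mathbb E\,\tr(KK^\dagger)^2=\kappa-\sum_k\tr(K_kK_k^\dagger)^2\leq\kappa,
\end{equation}
whereas $\mathbb E(\tr KK^\dagger)^2\geq(\mathbb E\,\tr KK^\dagger)^2=1$. Hence, for every basis, some vector $z=d_C^{-1/2}\sum_k\epsilon_k^*\ket k$ is good.

It follows that $I/d_C$ lies in the convex hull of the projectors $[z]$ onto good vectors. Otherwise, since this hull is compact, there would be a Hermitian $H$ with $\langle z|H|z\rangle>\tr H/d_C$ for all good $z$. But the good vector just constructed from an eigenbasis of $H$ has $\langle z|H|z\rangle=\tr H/d_C$. The device of randomizing in the eigenbasis of a quadratic form is borrowed from Nemirovski, Roos, and Terlaky \cite{NRT}.

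So Charlie has a generalized measurement with finitely many outcomes, all of which are good. Every outcome leaves Alice and Bob with a pure state whose squared Schmidt coefficients are at most $\sqrt\kappa$. Therefore \emph{perfect controlled teleportation is possible whenever}
\begin{equation}\label{perfect}
\tr\rho_A^2+\tr\rho_B^2\leq\frac14.
\end{equation}
Since $\kappa\leq2\Lambda$, this includes all states with $\Lambda\leq1/8$.

The same argument applies to larger inputs. For independent uniform signs $\epsilon_k$ and an integer $r\geq1$, the noncommutative Khintchine inequality \cite{Buchholz} states that
\begin{equation}
\mathbb E\,\tr(KK^\dagger)^r\leq(2r-1)!!\max\{\tr\rho_A^r,\tr\rho_B^r\}.
\end{equation}
The right side is at most $r^r\Lambda^{r-1}$. Replace the exponent $2$ by $r$ and $\kappa$ by $r^r\Lambda^{r-1}$ in (\ref{good}). Then every outcome of Charlie has squared Schmidt coefficients at most $r\Lambda^{1-1/r}$. For $\Lambda<1$ we choose $r=\lceil\ln(1/\Lambda)\rceil$. A pure state can be converted with certainty to a maximally entangled state of rank $N$ if and only if its squared Schmidt coefficients are at most $1/N$ \cite{Nielsen}. Hence an $N$-level system can be teleported perfectly if
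\begin{equation}\label{Nlevel}
N\leq\frac{1}{e\Lambda\lceil\ln(1/\Lambda)\rceil},
\end{equation}
and only if $N\leq1/\Lambda$. This is a single-copy counterpart, free of the local dimensions, of the deterministic conversion studied in Ref.~\cite{Vrana}.

Now we turn to the general channel and prove (\ref{lower}). The idea is to let Alice and Bob shrink their systems to qubits, one after the other, and then to use Eq.~(\ref{22n}). Each of the two steps rests on the following statement.

(R) \emph{Suppose that $\|\rho_A\|=u\in[1/2,1)$ and $\|\rho_B\|\leq m-\delta$, where $\delta>0$ and}
\begin{equation}\label{cond}
(1-u+2\delta)^2\leq4\delta(2m-u).
\end{equation}
\emph{Then Alice has a measurement such that every outcome leaves her with a qubit, with $\|\rho_A\|=u$ and $\|\rho_B\|\leq m$.}

To prove it, write $\rho_{BC}=u[x]+\tau$, with $x$ a unit vector, $\tau\geq0$, and $\tau x=0$. This time put $R=mI-ux_B$, so that $R\geq\tau_B+\delta I$. Let $r_1\leq r_2\leq\cdots$ be the eigenvalues of $R$, and let $t_1,t_2,\ldots$ be the diagonal entries of $\tau_B$ in the corresponding basis. Then $\sum_kt_k=1-u$ and $t_1\leq r_1-\delta$. Since $\tr\,x_B=1$, we also have $r_1+r_2\geq2m-u$. Hence
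\begin{eqnarray}
\tr(R^{-1}\tau_B)&\leq&\frac{t_1}{r_1}+\frac{1-u-t_1}{r_2}\nonumber\\
&\leq&\frac{r_1-\delta}{r_1}+\frac{1-u+\delta-r_1}{r_2}\nonumber\\
&=&1+\frac{r_1(1-u+2\delta-r_1)-\delta(r_1+r_2)}{r_1r_2}\nonumber\\
&\leq&1.\label{trace}
\end{eqnarray}
The last step uses $r_1(1-u+2\delta-r_1)\leq(1-u+2\delta)^2/4$ and (\ref{cond}).

Let $\gamma=\tr(R^{-1}\tau_B)/(1-u)$ and $G=R^{-1}\otimes I-\gamma I$. For any decomposition $\tau=\sum_j[v_j]$, the Hermitian matrix $\langle v_j|G|v_l\rangle$ is traceless. If we diagonalize it and then apply the discrete Fourier transform, its diagonal vanishes. Mixing the $v_j$ accordingly and normalizing them, we obtain probabilities $q_j$ and unit vectors $w_j\perp x$ such that
\begin{equation}\label{split}
\rho_{BC}=\sum_jq_j\big(u[x]+(1-u)[w_j]\big)
\end{equation}
and $\tr(R^{-1}w_{jB})=\gamma$ for all $j$. By (\ref{trace}), the positive operator $(1-u)R^{-1/2}w_{jB}R^{-1/2}$ has trace at most one. Therefore $(1-u)w_{jB}\leq R$, that is, $ux_B+(1-u)w_{jB}\leq mI$. Each state in (\ref{split}) has rank two and largest eigenvalue $u$, which proves (R).

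We may assume $\Lambda<1$, since (\ref{lower}) is trivial otherwise. With $\ell=\max\{\Lambda,3/5\}$, define
\begin{equation}\label{delta}
2\delta=\sqrt{(2\ell-1)^2+(1-\ell)^2}-(2\ell-1)
\end{equation}
and $m=\ell+\delta$. Then $0<2\delta\leq1-\ell$, so $m<1$, and
\begin{equation}\label{cond1}
(1-\ell+2\delta)^2=4\delta(\ell+2\delta).
\end{equation}
The protocol has four steps.

First, Alice decomposes $\rho_{BC}$ into extreme points of the set of density operators $\omega$ with $\omega\leq\ell I$ and $\omega_B\leq\ell I$. Such a point has $\|\omega\|=\ell$ or $\|\omega_B\|=\ell$. Indeed, it has rank at least two, so otherwise it could be moved in both directions by a small traceless Hermitian operator on its support. Exchanging the names of Alice and Bob if necessary, we now have $\|\rho_A\|=\ell$ and $\|\rho_B\|\leq\ell$.

Second, Alice applies (R) with $u=\ell$, for which (\ref{cond}) is just (\ref{cond1}). She is left with a qubit, with $\|\rho_A\|=\ell$ and $\|\rho_B\|\leq m$.

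Third, Bob applies (E) with the roles of the two parties exchanged. This leaves $\rho_A$ unchanged, and either he holds a qubit with $\|\rho_B\|\leq m$, or $\|\rho_B\|=m$. In the latter case he applies (R) with $u=m$, again with the roles exchanged. This is allowed because $\|\rho_A\|=m-\delta$ and, by (\ref{cond1}),
\begin{eqnarray}
(1-m+2\delta)^2&=&4\delta(\ell+2\delta)-\delta\,[2(1-\ell)+3\delta]\nonumber\\
&\leq&4\delta(\ell+\delta)=4\delta m.
\end{eqnarray}

Finally, in every branch Alice and Bob hold qubits whose marginals have norm at most $m$. By Eq.~(\ref{22n}), they succeed with probability at least $2(1-m)$, which is the right side of (\ref{lower}).

To obtain (\ref{ratio}), write that right side as $f(y)$, where
\begin{equation}
f(y)=1-\sqrt{(1-y)^2+y^2/4},\quad y=\min\{g,4/5\}.
\end{equation}
The function $f$ is concave and $f(0)=0$. Hence $f(y)\geq\frac54yf(\frac45)\geq(1-1/\sqrt5)g$. For weakly entangled channels much more is true. If $\Lambda\geq3/5$, then (\ref{delta}) gives
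\begin{equation}\label{weak}
0\leq2(1-\Lambda)-p_{\max}\leq2\delta\leq\frac{(1-\Lambda)^2}{2(2\Lambda-1)}.
\end{equation}
Thus \emph{Eq.~(\ref{exact}) is correct to first order in $1-\Lambda$, uniformly in the dimensions}. For example, every tripartite pure state with $\Lambda=0.9$ has $0.193<p_{\max}\leq0.2$.

These results also bear on the LE. As noted in Ref.~\cite{GYL}, the best success probability obtainable when only Charlie measures first is a kind of LE. For $2\times2\times n$ states it equals $g$, so it cannot increase on average under LOCC. For the state (\ref{322}) it is increased by Alice's measurement. The failure of monotonicity, found by Gour and Spekkens \cite{GS} for a pure state of dimensions $8\times4\times2$, therefore occurs already in $3\times2\times2$, and for this LE no smaller example exists.

In conclusion, we have found the maximal probability of controlled teleportation for all tripartite pure states in which two parties hold qubits, and we have shown that the formula fails in all other dimensions. For arbitrary states we have given a sufficient condition for perfect teleportation, and a protocol that is within a constant factor of the optimum and becomes optimal in the limit of weak entanglement. We have not determined $p_{\max}$ exactly for general states, and we do not claim that our constants are the best possible. By (\ref{ratio}) and (\ref{gap}), the infimum of $p_{\max}/g$ over all tripartite pure states with $g>0$ lies between $0.552$ and $0.942$.

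\end{document}
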